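\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\p}{\partial}
\newcommand{\ex}{\mathsf e}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\TW}[1]{(\mathrm{TW}_{#1})}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\smallskip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
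\newtheorem{definition}[theorem]{Definition}

\title{A short proof of uniqueness for the two vortex travelling wave\\
in the Nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiron and Pacherie proved that a travelling wave of the Nonlinear Schr\"odinger equation in
dimension 2 belongs to their branch of vortex pairs if it is even in the transverse variable, has
large momentum $\fp$, and has energy at most $2\pi\ln\fp+\mathcal O(1)$. They deduced that the
minimizer of the energy at large fixed momentum is unique up to invariances. We give a short proof
of these results. Two waves are compared directly, after a similarity of the plane has made their
zeros coincide, so that neither a coercivity theory nor a differentiable branch is needed. The proof
also removes the symmetry assumption, and it allows any energy bound $\Lambda\ln\fp$ with
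$\Lambda<4\pi$.
\end{abstract}

\section{Introduction and statement of the results}

This paper is about the Nonlinear Schr\"odinger, or Gross-Pitaevskii, equation
\begin{equation}\tag{NLS}
 i\p_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0,\qquad \Psi:\R\times\R^2\to\C,
\end{equation}
with $|\Psi|\to1$ at spatial infinity. Its Hamiltonian is the Ginzburg-Landau energy
\[
 E(u):=\int_{\R^2}e(u),\qquad e(u):=\frac12|\nabla u|^2+\frac14(1-|u|^2)^2,
\]
and we write $\BE$ for the set of $u\in H^1_\loc(\R^2,\C)$ with $E(u)<+\infty$. We identify $\R^2$
with $\C$ and set $\langle z,w\rangle:=\RE(z\bar w)$. The momentum $P_2$ in the direction $\vec e_2$
can be defined on all of $\BE$ (see \cite{CM}). A travelling wave $u\in\BE$ has a limit $u_\infty$
at infinity, and its momentum is
\[
 P_2(u)=\frac12\int_{\R^2}\langle i\p_2u,u-u_\infty\rangle .
\]

\subsection{Travelling waves for (NLS)}

The function $u(x_1,x_2+ct)$ solves (NLS) when
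\begin{equation}\tag{$\mathrm{TW}_c$}
 \Delta u+ic\,\p_2u+(1-|u|^2)u=0 .
\end{equation}
Such waves were computed by Jones and Roberts \cite{JR}. Bethuel and Saut \cite{BS} proved that they
exist for small $c>0$, and existence for all $0<c<\sqrt2$ is the subject of the recent work
\cite{GLQW}. Stable waves are obtained from the problem
\[
 E_{\min}(\fp):=\inf\{E(u),\ u\in\BE,\ P_2(u)=\fp\},
\]
whose set of minimizers we denote by $\mathcal S_\fp$.

\begin{theorem}[\cite{BGS}, \cite{CM}]\label{th:min}
For any $\fp>0$, the set $\mathcal S_\fp$ is not empty, and each of its elements solves $\TW c$ for
some $c>0$. This set is orbitally stable for the semi-distance
$\|\nabla u-\nabla v\|_{L^2}+\||u|-|v|\|_{L^2}$. Moreover, there is a constant $K$ such that
$E_{\min}(\fp)\ls2\pi\ln\fp+K$ for $\fp\gs1$.
\end{theorem}

\subsection{The branch of vortex pairs}

Let $V_{\pm1}(x)=\rho(r)\ex^{\pm i\theta}$, where $x=r\ex^{i\theta}$, be the standard vortices. They
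solve
\begin{equation}\tag{GL}
 \Delta U+(1-|U|^2)U=0\quad\text{in }\R^2 .
\end{equation}
Chiron and Pacherie constructed a branch of slow waves by perturbing a product of two vortices. We
retain only the following part of their result. The evenness is built into their construction.

\begin{theorem}[\cite{CP1}, Theorem 1.1]\label{th:branch}
There exists $c_0>0$ such that, for $0<c\ls c_0$, the equation $\TW c$ has a solution $Q_c\in\BE$,
even in $x_1$, with
\[
 \big\|Q_c-V_1(\cdot-d_c\vec e_1)V_{-1}(\cdot+d_c\vec e_1)\big\|_{L^\infty(\R^2)}\to0
 \qquad\text{and}\qquad c\,d_c\to1\qquad\text{as }c\to0 .
\]
\end{theorem}

Slow waves with more vortices also exist, see \cite{LW}. The main result of \cite{CP3} (Theorem 1.11
there) singles out $Q_c$ by its energy. It states that, given $\Lambda_0>0$, a solution $u\in\BE$ of
$\TW c$ with $c>0$ which is even in $x_1$, has large enough momentum, and satisfies
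\begin{equation}\label{eq:CPbound}
 E(u)\ls2\pi\ln P_2(u)+\Lambda_0,
\end{equation}
is equal to $Q_c$ up to a phase shift and a translation in $x_2$. The uniqueness of minimizers for
large $\fp$ (Theorem 1.4 there) follows. Our purpose is to give a simpler proof of these two
theorems.

\subsection{A uniqueness result without symmetry}

We first state a local uniqueness result. It is convenient to formulate it for sequences.

\begin{definition}\label{def:pair}
Let $u_k\in\BE$ solve $\TW{c_k}$, with $c_k>0$ and $c_k\to0$. We call $(u_k)$ a \emph{vortex pair
sequence} if there are points $a_k^\pm$ with $|a_k^+-a_k^-|\to+\infty$ and real numbers $\beta^\pm$
such that
\begin{enumerate}
\item[(a)] $u_k(a_k^\pm+\cdot)\to\ex^{i\beta^\pm}V_{\pm1}$ in $C^\infty_\loc(\R^2)$;
\item[(b)] for any $\eta>0$ there is $R>0$ such that, for $k$ large, $\big||u_k|-1\big|\ls\eta$ outside
$B(a_k^+,R)\cup B(a_k^-,R)$.
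\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:loc}
Let $(u_k)$ and $(\tilde u_k)$ be two vortex pair sequences, with speeds $c_k$ and $\tilde c_k$.
Assume either that $c_k=\tilde c_k$ for all $k$, or that $P_2(u_k)=P_2(\tilde u_k)$ for all $k$.
Then, for $k$ large, there exist $X_k\in\R^2$ and $\gamma_k\in\R$ such that
$u_k=\tilde u_k(\cdot-X_k)\ex^{i\gamma_k}$.
\end{proposition}

Nothing is assumed here on the energy, on the symmetries, or on the relation between the speed and
the position of the vortices. Our main result is the following.

\begin{theorem}\label{th:main}
For any $0<\Lambda<4\pi$ there exists $\fp_0(\Lambda)>0$ such that, if $u\in\BE$ satisfies
\begin{enumerate}
\item $u$ solves $\TW c$ for some $c>0$,
\item $P_2(u)\gs\fp_0(\Lambda)$,
\item $E(u)\ls\Lambda\ln P_2(u)$,
\end{enumerate}
then $c\ls c_0$, and there exist $X\in\R^2$ and $\gamma\in\R$ such that
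\[
 u=Q_c(\cdot-X)\ex^{i\gamma}.
\]
If $u$ is even in $x_1$, then $X\in\R\vec e_2$.
\end{theorem}

For large momentum, \eqref{eq:CPbound} implies hypothesis 3 with $\Lambda=3\pi$. Theorem
\ref{th:main} therefore contains Theorem 1.11 of \cite{CP3}. It also settles the nonsymmetric case,
which was left open there. We recover the results of \cite{CP3} on the minimizers as follows.

\begin{corollary}\label{cor:min}
For $\fp$ large enough, there is $c>0$ such that
\[
 \mathcal S_\fp=\{Q_c(\cdot-X)\ex^{i\gamma},\ X\in\R^2,\ \gamma\in\R\}.
\]
Conversely, for $c$ small enough, $Q_c$ is a minimizer for $E_{\min}(P_2(Q_c))$ and is orbitally
stable.
\end{corollary}

\begin{proof}
By Theorem \ref{th:min} and Proposition \ref{prop:comp} below, any sequence of minimizers whose
momenta tend to $+\infty$ has a subsequence which is a vortex pair sequence. Applying Proposition
\ref{prop:loc} to two such sequences with the same momenta, we see that $\mathcal S_\fp$ is a single
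orbit for large $\fp$. By Theorem \ref{th:main}, it is the orbit of some $Q_c$.

Now let $c_k\to0$. Then $(Q_{c_k})$ is a vortex pair sequence (see subsection \ref{sec:end}), and
$P_2(Q_{c_k})\to+\infty$ by Lemma \ref{lem:position}. Comparing it with minimizers of the same
momenta, we find that $Q_{c_k}$ is a minimizer along a subsequence. Since $(c_k)$ is arbitrary, $Q_c$
is a minimizer for all small $c$. Its stability then follows from Theorem \ref{th:min}.
\end{proof}

Let us compare the two proofs. The local uniqueness in \cite{CP3} is obtained by modulation along the
branch $c\mapsto Q_c$. It relies on the differentiability of this branch \cite{CP1}, on the
coercivity theory of \cite{CP2}, and on an unbounded number of integrations by parts to handle a
phase which is not small. The reduction to the local statement uses Jacobian estimates, a
clearing-out theorem, $W^{1,p}$ bounds and sharp lower bounds for the energy. None of these is used
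here. Apart from standard elliptic estimates, Proposition \ref{prop:loc} and Theorem \ref{th:main}
depend only on the classical facts quoted in Lemma \ref{lem:profile} and Theorems \ref{th:GL} and
\ref{th:decay}, which \cite{CP3} also needs. Theorem \ref{th:branch} serves only to identify the
solution with $Q_c$.

Several of our tools have earlier sources. Dividing a solution by the vortex and applying a Pohozaev
multiplier to the quotient is due to Mironescu \cite{Mir}. Pacard and Rivi\`ere \cite{PR} developed
this idea to compare two Ginzburg-Landau solutions with the same zeros in a bounded domain. Blowing
up the normalized difference of two solutions, and eliminating the limit by Pohozaev identities, is a
standard scheme for local uniqueness, see for instance \cite{CYZ}, \cite{GILY}. The link between the
momentum and the position of the vortices comes from \cite{BS}, and averaging the Pohozaev identity
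over radii comes from \cite{BR}, \cite{Str}. The exponential form of the error and the identification
of the cores through \cite{BMR} and \cite{Mir} are as in \cite{CP3}. The main new point is to replace
the branch by the similarities of the plane, whose four parameters are exactly what is needed to match
two zeros.

\medskip
Section \ref{sec:loc} contains the proof of Proposition \ref{prop:loc}. In section \ref{sec:comp} we
show that the energy bound forces a vortex pair, and we deduce Theorem \ref{th:main}.

\section{Proof of the local uniqueness result (Proposition \ref{prop:loc})}\label{sec:loc}

Here is the outline of the argument. Composing $\tilde u$ with a similarity of ratio $\zeta\in\C$, we
obtain a function $v$ with the same zeros as $u$. It solves an equation of the same type, with
slightly different coefficients. Let $\delta$ measure $\zeta-1$, the relative difference of the
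speeds, and $u-v$ near the zeros, modulo a phase shift at each zero.

Away from the zeros, an elementary energy estimate bounds $\ln(u/v)$ by $\delta$. The phase equation
is in divergence form, so this estimate involves only the gradient of the phase difference. Near each
zero, $(u-v)/\delta$ converges to a solution of the linearized vortex equation which vanishes at the
origin. This excludes the translations, and leaves only the dilation of the vortex that we have
introduced ourselves. Consequently, $u$ and $\tilde u$ have the same potential energy, and their
momenta are in the ratio $\zeta$, up to errors $o(\delta)$. Since the potential energy is
proportional to $cP_2$, either hypothesis of Proposition \ref{prop:loc} then gives
$\delta=o(\delta)$.

\medskip
The letter $K$ denotes constants independent of $k$. For a domain $D$ we set
\[
 W(u,D):=\frac12\int_D(1-|u|^2)^2,\qquad W(u):=W(u,\R^2),\qquad
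 [\psi]_D^2:=\int_D|\nabla\psi|^2+(\RE\psi)^2 .
\]

\subsection{Some properties of vortices and travelling waves}

\subsubsection{Known results}

\begin{lemma}[\cite{CEQ}, \cite{HH}]\label{lem:profile}
The vortices $V_{\pm1}$ are smooth, $\rho(0)=0$, and $\rho'>0$ on $[0,+\infty[$. As $r\to+\infty$, we
have $1-\rho=\frac1{2r^2}+\mathcal O(r^{-3})$ and $\rho'=\mathcal O(r^{-3})$.
\end{lemma}

The equation for $\rho$ then gives $(r\rho')'=\rho/r-r\rho(1-\rho^2)=\mathcal O(r^{-2})$.

\begin{theorem}[\cite{BMR}, \cite{Mir}]\label{th:GL}
Let $U$ be a smooth solution of {\rm(GL)} with $W(U)<+\infty$. Then $|U|\to1$ at infinity and
$W(U)=\pi q^2$, where $q\in\mathbb Z$ is the degree of $U$ at infinity. If $q=0$, then $U$ is
constant. If $q=\pm1$, then $U$ is equal to $V_q$ up to a translation and a phase shift.
\end{theorem}

\begin{theorem}[\cite{Far}, \cite{Gra1}, \cite{Gra2}, \cite{Gra3}]\label{th:decay}
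Let $u\in\BE$ be a nonconstant solution of $\TW c$ with $c>0$. Then $c<\sqrt2$, $u$ is smooth, and
$|u|\ls1+c^2/4$. Moreover there is $u_\infty$ of modulus one such that, as $|x|\to+\infty$,
\[
 |u-u_\infty|=\mathcal O(|x|^{-1}),\qquad |\nabla u|+\big||u|-1\big|=\mathcal O(|x|^{-2}).
\]
\end{theorem}

The implied constants depend on $u$. We use the decay only to justify integrations by parts for a
fixed $u$. By the $L^\infty$ bound and elliptic regularity, each derivative of $u$ is bounded by an
absolute constant. Hence, if $c_k\to0$, any sequence of translates of $u_k$ has a subsequence which
converges in $C^\infty_\loc$ to a solution of (GL). If this limit has modulus one everywhere, then it
is harmonic, and therefore constant.

\subsubsection{Some identities}

Where $u\neq0$, we set
\[
 n:=|u|^2,\qquad s:=\ln|u|,\qquad g:=\IM(\nabla u/u),
\]
so that $g$ is the gradient of the phase. The same quantities for a function $v$ are written
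$n_v,s_v,g_v$. For $b\in\R^2$ and $\mu>0$, the equation
\begin{equation}\label{eq:gen}
 \Delta u+ib\cdot\nabla u+\mu(1-|u|^2)u=0
\end{equation}
yields
\begin{equation}\label{eq:polar}
 \Div\Big(ng+\frac{n-1}2\,b\Big)=0,\qquad\quad \Delta s+|\nabla s|^2-|g|^2-b\cdot g+\mu(1-n)=0 .
\end{equation}
The first equation holds in all of $\R^2$, because $ng=\langle iu,\nabla u\rangle$ is smooth.

Let $u$ be a smooth function with the decay of Theorem \ref{th:decay}, and let
\[
 Ju:=\langle i\p_1u,\p_2u\rangle=\frac12\curl\langle i(u-u_\infty),\nabla u\rangle,\qquad
 M(u):=\int_{\R^2}x\,Ju\,dx\in\C .
\]
Integration by parts gives $\int Ju=0$ and $\RE M(u)=P_2(u)$. Suppose that the zeros $a^j$ of $u$ are
nondegenerate, with degrees $q_j=\pm1$. Then $\sum q_j=0$, since $u\to u_\infty$. Moreover
$2Ju=\curl(ng)=2\pi\sum q_j\delta_{a^j}-\curl((1-n)g)$ in the sense of distributions. Viewing $g$ as
a complex number, we obtain
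\begin{equation}\label{eq:M}
 M(u)=\pi\sum_jq_ja^j-\frac i2\int_{\R^2}(1-n)g .
\end{equation}

Finally, let $u\in\BE$ solve $\TW c$ with $c>0$, and let $Y(x)=\omega(x-a)$ with $\omega,a\in\C$. The
scalar product of the equation with $Y\cdot\nabla u$ is the Pohozaev identity
\begin{equation}\label{eq:poho}
 \Div\big(\langle\nabla u,Y\cdot\nabla u\rangle-e(u)Y\big)+\frac{\RE\omega}2(1-|u|^2)^2=c\,Y_1\,Ju .
\end{equation}
Integrating over $\R^2$ with $a=0$, first for $\omega=i$ and then for $\omega=1$, we find
\begin{equation}\label{eq:global}
 M(u)=P_2(u),\qquad c\,P_2(u)=W(u).
\end{equation}

\subsubsection{The linearized equation around a vortex}

The next lemma is a form of the nondegeneracy of the vortex (compare \cite{PR}, \cite{dPFK}). Under
the condition $\Phi(0)=0$ it has a quick proof, which is the linear version of the argument of
\cite{Mir}.

\begin{lemma}\label{lem:liouville}
Let $V=V_{\pm1}$ and $\kappa\in\R$. Let $\Phi\in C^\infty(\R^2,\C)$ solve
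\begin{equation}\label{eq:lin}
 \Delta\Phi+(1-|V|^2)\Phi-2\langle V,\Phi\rangle V=2\kappa(1-|V|^2)V,
\end{equation}
with $\Phi(0)=0$ and $[\Phi/V]_{\{|x|>R\}}<+\infty$ for some $R>0$. Then
$\Phi=-\kappa\,x\cdot\nabla V+itV$ for some $t\in\R$.
\end{lemma}

\begin{proof}
By conjugation we may take $V=V_1$. Differentiating the equation of $V(\lambda x)$ at $\lambda=1$, we
see that $-\kappa\,x\cdot\nabla V$ solves \eqref{eq:lin}. It satisfies the other hypotheses too,
since $x\cdot\nabla V/V=r\rho'/\rho$ and its derivative are $\mathcal O(r^{-2})$. We may thus assume
$\kappa=0$. Then $\Psi:=\Phi/V$ solves
\begin{equation}\label{eq:Psi}
 (r\p_r)^2\Psi+\p_\theta^2\Psi+\frac{2r\rho'}\rho\,r\p_r\Psi+2i\p_\theta\Psi-2r^2\rho^2\RE\Psi=0 .
\end{equation}
Define
\[
 H(r):=\int_0^{2\pi}\Big(\frac12|r\p_r\Psi|^2-\frac12|\p_\theta\Psi|^2+\langle i\p_\theta\Psi,\Psi\rangle
 -r^2\rho^2(\RE\Psi)^2\Big)\,d\theta .
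\]
Taking the scalar product of \eqref{eq:Psi} with $\p_r\Psi$ and integrating in $\theta$, we get
\begin{equation}\label{eq:H}
 H'(r)=-\frac{2\rho'}\rho\int_0^{2\pi}|r\p_r\Psi|^2\,d\theta-(r^2\rho^2)'\int_0^{2\pi}(\RE\Psi)^2\,d\theta\ls0 .
\end{equation}
Since $\Phi(0)=0$ and $\rho'(0)>0$, the function $\Psi$ is smooth in $(r,\theta)$ up to $r=0$, where
it has the form $\alpha_0+\alpha_1\ex^{-2i\theta}$. Hence
$H(0)=-4\pi|\alpha_1|^2+4\pi|\alpha_1|^2=0$. On the other hand, Fourier series give
$|\int\langle i\p_\theta\Psi,\Psi\rangle\,d\theta|\ls\int|\p_\theta\Psi|^2\,d\theta$, so that
\[
 \int_R^{+\infty}|H(r)|\,\frac{dr}r\ls K[\Psi]^2_{\{|x|>R\}}<+\infty .
\]
As $H$ is nonincreasing and $H(0)=0$, this forces $H\equiv0$. By \eqref{eq:H}, $\RE\Psi=0$ and
$\p_r\Psi=0$. The real part of \eqref{eq:Psi} then gives $\p_\theta\Psi=0$.
\end{proof}

\subsection{An estimate away from the vortices}

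Given two points $a^\pm$, we write from now on
\[
 \ell:=|a^+-a^-|,\qquad r:=\min_\pm|x-a^\pm|,\qquad \Omega_R:=\{r>R\},\qquad
 A_R^\pm:=\{R<|x-a^\pm|<R+1\}.
\]
The following lemma will be used twice: to locate the vortices, and to compare two solutions.

\begin{lemma}\label{lem:ext}
There exist absolute constants $\eta_0\in\,]0,1/4[$ and $K>0$ with the following property. Let
$R\gs1$, $\ell>2R+2$, and let $u\in\BE$ solve $\TW c$ with $0<c\ls\eta_0$. Let $v$ be smooth and
nonvanishing in $\R^2\setminus\{a^\pm\}$, with $n_v,\,n_vg_v\in L^1_\loc(\R^2)$ and
$|\nabla v|+||v|-1|=\mathcal O(|x|^{-2})$ at infinity. Assume that
\begin{enumerate}
\item $||u|-1|+|\nabla u|\ls\eta_0$ and $||v|-1|+|\nabla v|\ls\eta_0$ in $\Omega_R$;
\item $u=v\ex^\psi$ in $\Omega_R$, where $\psi$ is smooth;
\item $\Div\big(n_vg_v+\frac12(n_v-1)b\big)=0$ in $\mathcal D'(\R^2)$ for some $b\in\R^2$.
\end{enumerate}
Set $f:=\Delta s_v+|\nabla s_v|^2-|g_v|^2-c\vec e_2\cdot g_v+1-n_v$. Then, for any real numbers
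$\tau^\pm$,
\begin{equation}\label{eq:ext}
 [\psi]_{\Omega_R}\ls K\Big(\sum_\pm\|\psi-i\tau^\pm\|_{H^1(A_R^\pm)}+\|f\|_{L^2(\Omega_R)}
 +|b-c\vec e_2|\,\|1-n_v\|_{L^2(\Omega_R)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\sigma+i\tau$, so that $\sigma=s-s_v$ and $\nabla\tau=g-g_v$. At infinity, $\sigma$ and
$\nabla\psi$ are $\mathcal O(|x|^{-2})$. Thus $\tau$ is bounded and $S:=[\psi]_{\Omega_R}$ is finite.
In $\Omega_R$ we have $n,n_v\in[1/2,2]$, hence $n-n_v=m\sigma$ with $1\ls m\ls4$. By
\eqref{eq:polar} for $u$ and the definition of $f$,
\begin{equation}\label{eq:sigma}
 -\Delta\sigma+m\sigma=\nabla(s+s_v)\cdot\nabla\sigma-(g+g_v+c\vec e_2)\cdot\nabla\tau+f .
\end{equation}
The field $F:=ng+\frac12(n-1)c\vec e_2-n_vg_v-\frac12(n_v-1)b$ is divergence free in the whole
plane and is $\mathcal O(|x|^{-2})$ at infinity. In $\Omega_R$ it reads
\begin{equation}\label{eq:flux}
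 F=n\nabla\tau+m\sigma\Big(g_v+\frac c2\vec e_2\Big)+\frac{n_v-1}2(c\vec e_2-b).
\end{equation}

Let $\chi$ be smooth, with $0\ls\chi\ls1$, $|\nabla\chi|\ls2$, $\chi=0$ for $r\ls R$ and $\chi=1$
for $r\gs R+1$. Define a smooth function $\hat\psi=\hat\sigma+i\hat\tau$ on $\R^2$ by
\[
 \hat\psi:=i\tau^\pm+\chi(\psi-i\tau^\pm)\ \text{ in }B(a^\pm,R+1),\qquad
 \hat\psi:=\psi\ \text{ elsewhere}.
\]
If $h$ denotes the parenthesis in \eqref{eq:ext}, then $[\hat\psi-\psi]_{\Omega_R}\ls Kh$. Since
$\hat\tau$ is bounded and is constant in each disc $B(a^\pm,R)$, we have
$\int_{\Omega_R}F\cdot\nabla\hat\tau=0$. We add this identity to \eqref{eq:sigma} tested against
$\hat\sigma$. As $\nabla s$, $\nabla s_v$, $g$, $g_v$ and $c$ are bounded by $2\eta_0$, we obtain from
\eqref{eq:flux} and the Cauchy-Schwarz inequality
\[
 \int_{\Omega_R}\nabla\sigma\cdot\nabla\hat\sigma+m\sigma\hat\sigma+n\nabla\tau\cdot\nabla\hat\tau
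 \ls K(\eta_0S+h)(S+h).
\]
The left-hand side is at least $S^2/2-KSh$. For $\eta_0$ small enough, this gives $S\ls Kh$.
\end{proof}

\subsection{Position of the vortices}

Let $(u_k)$ be a vortex pair sequence. We often omit the index $k$, and all statements are understood
for $k$ large. The vortex $V_{\pm1}$ vanishes only at the origin, where its differential is
invertible. By (a) and (b) in Definition \ref{def:pair}, $u$ has therefore exactly two zeros. They are
nondegenerate, of degrees $\pm1$, and at distance $o(1)$ from $a^\pm$. \emph{From now on, $a^\pm$ are
these zeros.} For each fixed $R$, (a) gives
\begin{equation}\label{eq:core}
 |u|\gs\frac r{K(R)}\qquad\text{and}\qquad |g|\ls\frac{K(R)}r\qquad\text{for }0<r\ls R .
\end{equation}
Next, if $r(x_k)\to+\infty$, every limit of $u_k(x_k+\cdot)$ has modulus one by (b), and so is
constant. Hence, for any $\eta>0$ there is $R$ such that
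\begin{equation}\label{eq:far}
 \big||u|-1\big|+|\nabla u|\ls\eta\qquad\text{in }\Omega_R .
\end{equation}

\begin{lemma}\label{lem:position}
For a vortex pair sequence, we have $c\,(a^+-a^-)\to2$ and $c\,P_2(u)\to2\pi$. Moreover, there exist
$R_0$ and $K$ such that, for each $R\gs R_0$ and for $k$ large (depending on $R$),
\begin{equation}\label{eq:tail}
 \|1-n\|_{L^2(\Omega_R)}\ls\frac KR,\qquad \|g\|_{L^2(\Omega_R)}\ls K\sqrt{\ln\ell}.
\end{equation}
\end{lemma}

\begin{proof}
We compare $u$ with
\[
 v(x):=\frac{x-a^+}{|x-a^+|}\,\frac{\overline{x-a^-}}{|x-a^-|}.
\]
Here $n_v=1$, the field $g_v=\nabla^\perp\ln(|x-a^+|/|x-a^-|)$ is divergence free, and
\[
 |\nabla v|=|g_v|=\frac\ell{|x-a^+|\,|x-a^-|}\ls\min\Big(\frac2r,\frac\ell{r^2}\Big).
\]
Thus $\|g_v\|_{L^2(\Omega_1)}\ls K\sqrt{\ln\ell}$, and $f=-|g_v|^2-c\vec e_2\cdot g_v$ satisfies
$\|f\|_{L^2(\Omega_R)}\ls K/R+Kc\sqrt{\ln\ell}$.

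By \eqref{eq:far}, the first hypothesis of Lemma \ref{lem:ext} holds for $R\gs R_0$, if $R_0$ is large
enough. The quotient $u/v$ has degree zero on both circles $\p B(a^\pm,R)$, so it has a smooth
logarithm $\psi$ in $\overline{\Omega_R}$. By (a), there are constants $\tau^\pm$, depending on $k$,
such that $\psi-i\tau^\pm-\ln\rho(r)\to0$ in $C^1(A_R^\pm)$. By Lemma \ref{lem:profile},
$\|\ln\rho(r)\|_{H^1(A_R^\pm)}\ls K/R$. Lemma \ref{lem:ext} then gives, with $K$ independent of $R$,
\begin{equation}\label{eq:first}
 \|1-n\|_{L^2(\Omega_R)}+\|g-g_v\|_{L^2(\Omega_R)}\ls\frac KR+Kc\sqrt{\ln\ell}.
\end{equation}
The bound on $g$ in \eqref{eq:tail} follows. Taking $R=R_0$ and using \eqref{eq:core}, we also get
\[
 W(u)\ls K(1+c^2\ln\ell),\qquad\int_{\R^2}|1-n|\,|g|\ls K\ln\ell .
\]
By \eqref{eq:M} and \eqref{eq:global}, the second inequality implies
\begin{equation}\label{eq:Pl}
 P_2(u)=\pi(a^+-a^-)+\mathcal O(\ln\ell),
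\end{equation}
so that $P_2(u)\sim\pi\ell$. The identity $cP_2(u)=W(u)$ now gives
$c\ell\ls K(1+c^2\ln\ell)\ls K+Kc\,(c\ell)$. Hence $c\ell$ is bounded and $c\ln\ell\to0$, and the bound
on $1-n$ in \eqref{eq:tail} follows from \eqref{eq:first}. Together with (a), it shows that
$cP_2(u)=W(u)\to2W(V_1)=2\pi$. Finally, $c\,(a^+-a^-)\to2$ by \eqref{eq:Pl}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loc} completed}

Suppose that, along a subsequence, $u$ is never obtained from $\tilde u$ by a translation and a phase
shift. Let $a^\pm$ and $\tilde a^\pm$ be their zeros, and let $P:=P_2(u)$, $\tilde P:=P_2(\tilde u)$.

\step{Step 1: matching the zeros.}

Define
\[
 \zeta:=\frac{\tilde a^+-\tilde a^-}{a^+-a^-},\qquad v(x):=\tilde u\big(\tilde a^++\zeta(x-a^+)\big).
\]
Under either hypothesis of the proposition, Lemma \ref{lem:position} shows that $\tilde c/c$,
$\tilde P/P$ and $\zeta$ tend to $1$. The function $v$ vanishes exactly at $a^\pm$. It solves
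\eqref{eq:gen} with $\mu=|\zeta|^2$ and $b=i\tilde c\bar\zeta$, whereas $c\vec e_2=ic$. Changing
variables and using $\int J\tilde u=0$ and \eqref{eq:global}, we find
\begin{equation}\label{eq:scaled}
 M(v)=\tilde P/\zeta,\qquad \mu W(v)=W(\tilde u)=\tilde c\tilde P .
\end{equation}
Since $\zeta\to1$, the function $v$ inherits from $\tilde u$ the properties (a), \eqref{eq:core},
\eqref{eq:far} and \eqref{eq:tail}, with possibly different constants.

We fix $R$ so large that \eqref{eq:tail} and the first hypothesis of Lemma \ref{lem:ext} hold for both
$u$ and $v$. Constants may now depend on $R$. As before, $u/v$ has a smooth logarithm $\psi$ in
$\overline{\Omega_R}$. We set $\tau^\pm:=\IM\psi(a^\pm+R\vec e_1)$ and
\[
 u^\pm(y):=u(a^\pm+y),\qquad v^\pm(y):=\ex^{i\tau^\pm}v(a^\pm+y),\qquad \varphi^\pm:=u^\pm-v^\pm .
\]
With this choice of $\tau^\pm$, the functions $u^\pm$ and $v^\pm$ have the same limit
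$\ex^{i\beta^\pm}V_{\pm1}$ in $C^\infty_\loc$. Moreover $\varphi^\pm(0)=0$. Let
\[
 \delta:=|\zeta-1|+\Big|\frac{\tilde c}c-1\Big|+\sum_\pm\|\varphi^\pm\|_{C^1(\bar B(0,R+1))} .
\]
Then $\delta\to0$, and
\begin{equation}\label{eq:coef}
 |\mu-1|\ls K\delta,\qquad |b-c\vec e_2|\ls Kc\,\delta .
\end{equation}

\step{Step 2: we have $[\psi]_{\Omega_R}\ls K\delta$ and $\delta>0$.}

Fix $L\gs R+1$. On the annulus $R\ls|y|\ls L$, the function $\psi(a^\pm+y)-i\tau^\pm$ is continuous,
it is real at $y=R\vec e_1$, and its exponential $u^\pm/v^\pm$ tends to $1$ uniformly. For $k$ large,
it is therefore given by the principal logarithm:
\begin{equation}\label{eq:log}
 \psi(a^\pm+y)-i\tau^\pm=\operatorname{Log}\Big(1+\frac{\varphi^\pm(y)}{v^\pm(y)}\Big),\qquad R\ls|y|\ls L .
\end{equation}
In particular $\|\psi-i\tau^\pm\|_{H^1(A_R^\pm)}\ls K\delta$. By \eqref{eq:polar} for $v$, the third
hypothesis of Lemma \ref{lem:ext} holds, and
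\[
 f=(b-c\vec e_2)\cdot g_v+(1-\mu)(1-n_v).
\]
By \eqref{eq:coef} and \eqref{eq:tail}, $\|f\|_{L^2(\Omega_R)}\ls K\delta\,(c\sqrt{\ln\ell}+1)\ls K\delta$.
The last term in \eqref{eq:ext} is at most $Kc\delta$. Hence $[\psi]_{\Omega_R}\ls K\delta$.

If $\delta$ were zero, we would have $\zeta=1$, $\psi\equiv i\tau^+=i\tau^-$ in $\Omega_R$, and
$\varphi^\pm=0$ in $B(0,R+1)$. Then $u=\ex^{i\tau^+}v$ in $\R^2$, contrary to our assumption.

\step{Step 3: along a subsequence, $(\mu-1)/\delta\to2\kappa$ for some $\kappa\in\R$, and
\begin{equation}\label{eq:limit}
 \varphi^\pm/\delta\to-\kappa\,\ex^{i\beta^\pm}\,y\cdot\nabla V_{\pm1}\qquad\text{in }C^\infty_\loc(\R^2).
\end{equation}}

By Step 2 and the Poincar\'e inequality, the $L^2$ norm of \eqref{eq:log} on the annulus
$R<|y|<L$ is at most $K(L)\delta$. Thus $\varphi^\pm/\delta$ is bounded in $L^2_\loc(\R^2)$.
Subtracting the equations of $u$ and $v$, and dropping the sign $\pm$ on $\varphi$, we have
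\[
 \Delta\varphi+ic\,\p_2\varphi+(1-|u^\pm|^2)\varphi-\langle u^\pm+v^\pm,\varphi\rangle v^\pm
 =i(b-c\vec e_2)\cdot\nabla v^\pm+(\mu-1)(1-|v^\pm|^2)v^\pm .
\]
By \eqref{eq:coef} and interior elliptic estimates, we may assume that $(\mu-1)/\delta\to2\kappa$ and
that $\varphi^\pm/\delta\to\ex^{i\beta^\pm}\Phi^\pm$ in $C^\infty_\loc$. Since $c\to0$, the limit
$\Phi^\pm$ solves \eqref{eq:lin} with $V=V_{\pm1}$, and $\Phi^\pm(0)=0$. By \eqref{eq:log},
\[
 \frac{\psi(a^\pm+\cdot)-i\tau^\pm}\delta\to\frac{\Phi^\pm}{V_{\pm1}}\qquad\text{in }C^1_\loc(\{|y|\gs R\}).
\]
Hence $\Phi^\pm/V_{\pm1}$ is real at $R\vec e_1$, and $[\Phi^\pm/V_{\pm1}]_{\{|y|>R\}}\ls K$ by Step 2.
Lemma \ref{lem:liouville} applies. The number $t$ it provides is zero, because
$y\cdot\nabla V_{\pm1}/V_{\pm1}$ is real. This proves \eqref{eq:limit}.

\step{Step 4: we have $\tilde c\tilde P=cP+o(\delta)$.}

By \eqref{eq:global} and \eqref{eq:scaled},
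\[
 cP-\tilde c\tilde P=W(u)-\mu W(v)=\frac12\int_{\R^2}(n+n_v-2)(n-n_v)-(\mu-1)(1-n_v)^2 .
\]
Fix $L>R$. In $\Omega_R$ we have $|n-n_v|\ls4|\RE\psi|$. By Step 2 and \eqref{eq:tail}, the
contribution of $\Omega_L$ is at most $K\delta/L$ for $k$ large, with $K$ independent of $L$. By
\eqref{eq:limit}, $(n-n_v)/\delta$ converges to $-\kappa\,y\cdot\nabla(\rho^2)$ near each zero. The
contribution of $B(a^\pm,L)$, divided by $\delta$, therefore tends to
\[
 -\frac\kappa2\int_{B(0,L)}\Div\big(y\,(1-\rho^2)^2\big)\,dy=-\pi\kappa L^2\big(1-\rho(L)^2\big)^2
 =\mathcal O(L^{-2}).
\]
Letting $L\to+\infty$ gives the claim.

\step{Step 5: we have $\tilde P/P=\zeta+o(\delta)$.}

The zeros of $u$ and $v$ are the same, so \eqref{eq:M}, \eqref{eq:global} and \eqref{eq:scaled} give
\[
 P-\tilde P/\zeta=M(u)-M(v)=-\frac i2\int_{\R^2}(1-n)(g-g_v)-(n-n_v)g_v .
\]
By Step 2 and \eqref{eq:tail}, the integral over $\Omega_R$ is $\mathcal O(\delta\sqrt{\ln\ell})$. In
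$B(a^\pm,R)$ we have $|\nabla\varphi^\pm|\ls K\delta$ and $|\varphi^\pm|\ls K\delta r$, since
$\varphi^\pm(0)=0$. With \eqref{eq:core}, this yields $|n-n_v|\ls K\delta$, $|g_v|\ls K/r$ and
\[
 |g-g_v|\ls\Big|\frac{\nabla\varphi^\pm}{u^\pm}-\frac{\varphi^\pm\nabla v^\pm}{u^\pm v^\pm}\Big|\ls\frac{K\delta}r .
\]
The two discs thus contribute $\mathcal O(\delta)$. The claim follows, because $P\sim\pi\ell$.

\step{Step 6: conclusion.}

Since $cP\to2\pi$, Step 4 reads $(\tilde c/c)(\tilde P/P)=1+o(\delta)$. One of the two factors is
equal to $1$ by hypothesis, so both are $1+o(\delta)$. By Step 5, $\zeta=1+o(\delta)$ as well. Hence
$\kappa=0$, and \eqref{eq:limit} shows that $\|\varphi^\pm\|_{C^1(\bar B(0,R+1))}=o(\delta)$. Every term
in the definition of $\delta$ is thus $o(\delta)$, which contradicts $\delta>0$. \qed

\section{Properties of low energy travelling waves and proof of Theorem \ref{th:main}}\label{sec:comp}

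\subsection{Vortex structure under the energy bound}

\begin{proposition}\label{prop:comp}
Let $0<\Lambda<4\pi$, and let $u_k\in\BE$ solve $\TW{c_k}$ with $c_k>0$. Assume that
$\fp_k:=P_2(u_k)\to+\infty$ and $E(u_k)\ls\Lambda\ln\fp_k$. Then a subsequence of $(u_k)$ is a vortex
pair sequence.
\end{proposition}

\begin{proof}
We again omit the index $k$. By \eqref{eq:global}, $c\fp=W(u)\ls2E(u)$, so that
$c\ls2\Lambda\ln\fp/\fp\to0$. Set $T:=\fp/(\ln\fp)^2$. Then $c\,T\,E(u)\ls2\Lambda^2$.

\step{Step 1: for any $z\in\R^2$ and $0<t_1\ls t_2\ls T$,
\begin{equation}\label{eq:mono}
 W\big(u,B(z,t_1)\big)\,\ln\frac{t_2}{t_1}\ls\int_{B(z,t_2)\setminus B(z,t_1)}e(u)+2\Lambda^2 .
\end{equation}}

We integrate \eqref{eq:poho} over $B(z,t)$ with $Y=x-z$. Since $|Ju|\ls e(u)$, we get
\[
 W\big(u,B(z,t)\big)=t\int_{\p B(z,t)}\big(e(u)-|\p_\nu u|^2\big)+c\int_{B(z,t)}Y_1\,Ju
 \ls t\int_{\p B(z,t)}e(u)+c\,t\,E(u).
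\]
The left-hand side is nondecreasing in $t$. Dividing by $t$ and integrating over $[t_1,t_2]$ gives
\eqref{eq:mono}.

\step{Step 2: if the mutual distances of $N$ points $a_k^1,\dots,a_k^N$ tend to $+\infty$, then, for
any $R>0$,
\begin{equation}\label{eq:count}
 \limsup_{k\to+\infty}\sum_{j=1}^NW\big(u_k,B(a_k^j,R)\big)\ls\Lambda .
\end{equation}}

We remove from $[2R,T]$ the intervals $]D/3,3D[$, where $D$ runs over the mutual distances. What
remains has at most $N^2$ connected components $[t_1,t_2]$, and
\[
 \sum\ln\frac{t_2}{t_1}\gs\ln\frac T{2R}-N^2\ln9=(1+o(1))\ln\fp .
\]
Consider one such component. Each mutual distance is either at most $t_1/3$ or at least $3t_2$. The
points therefore split into clusters of diameter at most $t_1/3$, which are at distance at least
$3t_2$ from each other. Choose one point $z$ in each cluster. The discs $B(z,t_2)$ are disjoint, and
the discs $B(z,t_1)$ contain all the discs $B(a^j,R)$, which are disjoint for $k$ large. The annuli
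$B(z,t_2)\setminus B(z,t_1)$ lie in
\[
 \Big\{x,\ \tfrac23t_1\ls\min_j|x-a^j|\ls t_2\Big\}.
\]
These sets are disjoint for distinct components, since consecutive components are separated by a
factor of at least $9$. Summing \eqref{eq:mono} over the clusters and then over the components, we
obtain
\[
 (1+o(1))\ln\fp\;\sum_{j=1}^NW\big(u,B(a^j,R)\big)\ls E(u)+2\Lambda^2N^3,
\]
and \eqref{eq:count} follows.

\step{Step 3: there are exactly two vortices.}

Call a sequence of points $(a_k)$ a \emph{core} if $u_k(a_k+\cdot)$ converges in $C^\infty_\loc$ to a
solution $U$ of (GL) with $|U|\not\equiv1$. By Step 2 with $N=1$, we have $0<W(U)\ls\Lambda<4\pi$.
By Theorem \ref{th:GL}, $W(U)=\pi$ and, after shifting $a_k$ by a fixed vector,
$U=\ex^{i\beta}V_{\pm1}$. By Step 2 again, a subsequence of $(u_k)$ has at most three cores whose
mutual distances tend to $+\infty$.

We choose a subsequence for which this number $N\in\{0,1,2,3\}$ is as large as possible, and denote
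the cores by $a^1,\dots,a^N$. For any $\eta>0$ there is then $R$ such that $||u|-1|\ls\eta$ outside
$\bigcup_jB(a^j,R)$ for $k$ large. Indeed, a further subsequence would otherwise have one more core,
far from the previous ones.

It follows that $u$ has exactly $N$ zeros, which are nondegenerate and of degrees $\pm1$. The sum of
these degrees is zero, so $N$ is even. If $N=0$, then $|u|\to1$ uniformly, and \eqref{eq:M} gives
\[
 \fp\ls\frac12\int_{\R^2}|1-n|\,|g|\ls KE(u)\ls K\ln\fp,
\]
which is false for large $\fp$. Hence $N=2$, the two degrees are opposite, and the conditions of
Definition \ref{def:pair} hold.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:end}

We first observe that $(Q_{c_k})$ is a vortex pair sequence whenever $c_k\to0$, with
$a_k^\pm=\pm d_{c_k}\vec e_1$. Indeed, Theorem \ref{th:branch} and Lemma \ref{lem:profile} give (b).
They also show that $Q_{c_k}(a_k^\pm+\cdot)\to\pm V_{\pm1}$ locally uniformly, and this implies (a)
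because the derivatives of $Q_c$ are uniformly bounded.

Suppose that the first assertion of the theorem is false for some $\Lambda<4\pi$. Then there is a
sequence of counterexamples $u_k$, with speeds $c_k$, such that $P_2(u_k)\to+\infty$. By Proposition
\ref{prop:comp}, we may assume that it is a vortex pair sequence. In particular $c_k\ls c_0$ for $k$
large. Proposition \ref{prop:loc}, applied to $(u_k)$ and $(Q_{c_k})$, then gives a contradiction.

Finally, let $u=Q_c(\cdot-X)\ex^{i\gamma}$ be even in $x_1$. The function $1-|u|^2$ is symmetric with
respect to both lines $\{x_1=0\}$ and $\{x_1=X_1\}$, hence invariant under the translation by
$2X_1\vec e_1$. It tends to zero at infinity and does not vanish identically, so $X_1=0$. \qed

\end{document}
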